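# Minimal graphs with infinite boundary values on wedges: the opening angle is quantized

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet proved that the minimal surface equation has no solution on the end of a planar sector of opening $\omega<2\pi$ with values $+\infty$ on one side and $-\infty$ on the other. We settle this problem for wedges of every opening, in every dimension. A solution with opposite infinite values exists if and only if $\omega$ is an even multiple of $\pi$. A solution with equal infinite values exists if and only if $\omega$ is an odd multiple of $\pi$. The reason is that one infinite face determines the blow-down of the solution on the whole wedge. For convex planar sectors we also determine exactly which nonincreasing finite data are compatible with the value $+\infty$ on the other side.

## 1. Introduction

Let $n\ge2$. Let $(r,\theta)\in(0,\infty)\times\mathbb R$ be polar coordinates on the flat universal cover of the punctured plane, and let $y\in\mathbb R^{n-2}$. For $0<\omega\le\infty$ put
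$$W_\omega=\{(r,\theta,y): r>1,\ 0<\theta<\omega\}.$$
For $\omega\le 2\pi$ this is a domain in $\mathbb R^n$. Its *faces* are $\{r>1,\theta=0\}$ and, if $\omega<\infty$, $\{r>1,\theta=\omega\}$. A *solution* is a $C^2$ function satisfying
$$\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0 .$$
We write $u=\pm\infty$ on a face if $u(x)\to\pm\infty$ whenever $x$ tends to a point of that face. Nothing is assumed at $r=1$ or at infinity.

### Previous results

Jenkins and Serrin [JS] treated infinite boundary values on bounded planar domains. On a convex planar sector of opening less than $\pi$, the Dirichlet problem with finite continuous data is solvable, by Sa Earp and Rosenberg [SR]. For infinite data, the best results I know are due to Mazet [Maz]. They say that for $n=2$ there is no solution on $W_\omega$ with values $+\infty$ and $-\infty$ on the two faces:

- if $\omega<2\pi$ (Théorème 1);
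- if $\omega\ge2\pi$ and one also requires the conjugate function of $u$ to be bounded above (Théorème 2).

At $\omega=2\pi$ there is a classical example, half of Enneper's surface, studied by White [W]. Its dual maximal graph over the slit plane appears in Fernández and López [FL, §3]. In higher dimensions, Edelen and Wang [EW] proved rigidity on convex domains for *linear* boundary data. I know of no higher-dimensional version of Mazet's theorem. His proof relies on conjugate functions and on value distribution of the Gauss map.

### New results

**Theorem 1 (quantization).** *Let $n\ge2$, $0<\omega<\infty$ and $\mu\in\{+1,-1\}$. There is a solution on $W_\omega$ with $u=+\infty$ on $\{\theta=0\}$ and $u=\mu\infty$ on $\{\theta=\omega\}$ if and only if*
$$\omega=k\pi\quad\text{and}\quad \mu=(-1)^{k+1}\qquad\text{for some integer }k\ge1 .$$

Mazet's main theorem is the case $n=2$, $\mu=-1$, $\omega<2\pi$. Theorem 1 also shows that the extra hypothesis in his second theorem is superfluous when $\omega\notin2\pi\mathbb Z$, and cannot be dropped when $\omega\in2\pi\mathbb Z$.

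The non-existence comes from a statement that assumes nothing about the second face.

**Theorem 2 (one face suffices).** *Let $n\geq 2$ and $0<\omega\le\infty$. Let $u$ be a solution on $W_\omega$ with $u=+\infty$ on $\{\theta=0\}$. Then, as $\lambda\to\infty$,*
$$\frac{u(\lambda r,\theta,\lambda y)}{\lambda}\longrightarrow\begin{cases}-\infty&\text{where }\sin\theta>0,\\ +\infty&\text{where }\sin\theta<0,\end{cases}$$
*locally uniformly in $\{r>0,\ 0<\theta<\omega,\ \sin\theta\ne0\}$.*

It matters that the face is a whole half-hyperplane. The function $x_1x_2/x_3$, whose graph lies in the cone over the Clifford torus, is a solution on an octant of $\mathbb R^3$. It equals $+\infty$ on a quarter-plane, yet it is homogeneous of degree one.

In the plane we can say exactly how negative the data on the second side must be.

**Theorem 3 (sharp criterion).** *Let $n=2$ and $0<\omega<\pi$. Let $g:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing.*

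*(a) If $\int_0^\infty dr/g(r)=\infty$, there is no solution on $W_\omega$ with $u=+\infty$ on $\{\theta=0\}$ and $\liminf u\ge-g(r)$ at every point of the face $\{\theta=\omega\}$.*

*(b) If $\int_0^\infty dr/g(r)<\infty$, there is a solution on the whole sector $\{r>0,\ 0<\theta<\omega\}$ with values $+\infty$ on $\{\theta=0\}$ and $-g(r)$ on $\{\theta=\omega\}$.*

For example, bounded data and data behaving like $-r\log r$ are impossible, while $-r\log^2r$ (for large $r$) is possible.

Like Mazet, we argue by blow-down. We replace his two-dimensional tools by the theory of perimeter minimizers and one quadratic test function. Sections 2–4 prove Theorem 2 and the necessity in Theorem 1. Section 5 gives the examples, and Section 6 proves Theorem 3.

## 2. Tools

Let $z$ be the height, put $w=(y,z)\in\mathbb R^{n-1}$, and consider the flat manifold $X=\{(r,\theta,w):r>0,\ \theta\in\mathbb R\}$. Write
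$$H_a=\{\theta=a\},\qquad S(a,b)=\{a<\theta<b\}.$$
Dilations and translations in $w$ act on $X$ and preserve these sets.

A set $E$ is *minimizing* in an open set $O\subset X$ if it minimizes perimeter under compactly supported changes in each $O\cap S(a,a+2\pi)$. These sets are isometric to open subsets of $\mathbb R^{n+1}$, so the Euclidean theory applies. We write $\partial E$ for the support in $O$ of the perimeter measure, and identify sets that differ by a null set. A connected open set that misses $\partial E$ lies in $E$ or in its complement.

We use three standard facts, valid in all dimensions; see [G] and [Mag, Part III].

**(G1) Compactness.** Suppose $E_j$ is minimizing in $O_j$, and each compact subset of $O$ lies in $O_j$ for large $j$. Then a subsequence converges in $L^1_{\rm loc}(O)$ to a minimizing set $E$. Moreover $\partial E_j\to\partial E$ in the following sense: each point of $\partial E$ is a limit of points of $\partial E_j$, and each compact subset of $O\setminus\partial E$ misses $\partial E_j$ for large $j$.

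**(G2) Strong maximum principle.** Let $E$ be minimizing. Suppose that near $p\in\partial E$ the set $\partial E$ lies weakly on one side of a hyperplane through $p$. Then near $p$ the set $E$ is a half-space bounded by that hyperplane. (A minimizing cone with nonempty boundary contained in a half-space is that half-space. So $p$ is a regular point, and the classical maximum principle applies.)

**(G3) De Giorgi's regularity theorem.** In (G1), suppose $E$ is a half-space near $p\in\partial E$. Then in a fixed small cylinder centred at $p$, the set $\partial E_j$ is a single graph over $\partial E$ for large $j$.

### Sheets

We say that a minimizing set $V$ has a *sheet at $a$* if $\partial V$ meets $H_a$ and misses $S(a',a)$ for some $a'<a$. In that case $\partial V\cap H_a$ is open and closed in $H_a$, by (G2). Hence $H_a\subset\partial V$, and $V$ is a half-space near each point of $H_a$.

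The next proof uses a rotating half-hyperplane together with rescaling, as in [EW].

**Lemma 4.** *Let $V$ be minimizing in $S(\alpha,\beta)$, with a sheet at $a\in(\alpha,\beta)$. Then $\partial V$ misses $S(a,\min\{a+\pi,\beta\})$.*

*Proof.* Suppose not. Let $b$ be the infimum of $\theta$ on $\partial V\cap\{\theta>a\}$, so that $a\le b<\min\{a+\pi,\beta\}$. Choose points of $\partial V$ with angles $\theta_j>a$ and $\theta_j\to b$. Translating in $w$ and dilating, we obtain minimizing sets $V_j$ with $p_j=(1,\theta_j,0)\in\partial V_j$. By (G1), a subsequence converges to a minimizing set $V'$. This set has a sheet at $a$, and $p=(1,b,0)\in\partial V'$.

Suppose $b=a$. By (G3), $\partial V_j$ is a single graph over $H_a$ near $p$. It contains $H_a$, so it equals $H_a$ there. This contradicts $p_j\to p$ and $\theta_j>a$.

Suppose $b>a$. Then $\partial V'$ misses $S(a,b)$, so $V'$ also has a sheet at $b$. Passing to the complement if necessary, assume $V'\cap S(a,b)=\emptyset$. Let $Z$ be the planar trapezoid with vertices $(1,a),(1,b),(R,b),(R,a)$ in polar coordinates. It avoids the origin because $b-a<\pi$. Let $B_L\subset\mathbb R^{n-1}$ be a ball of radius $L$. Adding $Z\times B_L$ to $V'$ changes the perimeter by
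$$|B_L|\Big(2(R+1)\sin\frac{b-a}2-2(R-1)+\frac{n-1}{L}|Z|\Big).$$
This is negative if we take first $R$ and then $L$ large, a contradiction. ∎

### A test function

For $w_0\in\mathbb R^{n-1}$ let
$$Q_{w_0}=nr^2-|w-w_0|^2 .$$
Its Hessian has eigenvalues $2n$ (twice) and $-2$ ($n-1$ times), so its trace on every hyperplane is at least $2$. Thus $\ell+cQ_{w_0}$ is strictly subharmonic on every smooth minimal hypersurface $M$, whenever $\ell$ is affine and $c>0$. In particular:

**(P)** No function $\ell+cQ_{w_0}$, with $\ell$ affine and $c>0$, has a local maximum on $M$.

Property (P) also holds if $M$ is a limit, in the sense of (G1), of relatively closed smooth minimal hypersurfaces $M_j$. Indeed, given a local maximum at $p\in M$, subtract $\delta|\cdot-p|^2$ with $0<\delta<c/n$. The maximum becomes strict, so the new function has a local maximum on $M_j$ near $p$ for large $j$. But it is still strictly subharmonic on $M_j$.

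The next lemma is a form of Hopf's boundary lemma. Fix an angle $b$ and use the Cartesian coordinates $s=r\cos(\theta-b)$, $t=r\sin(\theta-b)$ on $S(b-\frac\pi2,b+\frac\pi2)$. For $0<\epsilon\le1$ put
$$K_\epsilon=\{(s,t,w):0<s\le1,\ 0\le t\le\epsilon s\},\qquad L_0=1+\sqrt{2n+1}.$$

**Lemma 5.** *Let $M$ be a relatively closed subset of $K_\epsilon$ satisfying (P) in the interior of $K_\epsilon$. Suppose $M$ misses $\{t=0\}$ and $\{s=1,\ |w|\le L_0\}$. Then*
$$t\ge\eta s\quad\text{on }M\cap\{|w|\le1\},\qquad\text{where }\eta=\frac{\epsilon}{2n+1}.$$

*Proof.* Fix $|w_0|\le1$ and let $F=\eta(s+Q_{w_0})-t$. On $K_\epsilon$ we have $r^2\le2s$, so
$$F\le\epsilon s-t-\eta|w-w_0|^2 .\tag{1}$$
Suppose $F>0$ somewhere on $M$. By (1), the sets $M\cap\{F\ge c\}$ with $c>0$ are compact. So $F$ attains a positive maximum on $M$.

At the maximum point, (1) gives $t<\epsilon s$ and $|w|\le L_0$. The hypotheses then give $t>0$ and $s<1$. So the point is interior to $K_\epsilon$, contradicting (P).

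Hence $F\le0$ on $M$. At points with $w=w_0$ this gives $t\ge\eta s$. ∎

## 3. The blow-down

Let $u$ be as in Theorem 2, and let $\Sigma$ be its graph. We extend its subgraph across the infinite face by setting
$$O=\{r>1,\ -\tfrac\pi2<\theta<\omega\},\qquad E=\big(O\cap\{\theta\le0\}\big)\cup\{(x,z):x\in W_\omega,\ z<u(x)\}.$$
Since $u=+\infty$ on the face, $E$ contains a neighbourhood of $O\cap H_0$. Hence $\partial E=\Sigma$, and $\Sigma$ is closed in $O$.

**Lemma 6.** *$E$ is minimizing in $O$.*

*Proof.* By the usual calibration, $E$ minimizes perimeter in $W_\omega\times\mathbb R$. Let $E'\triangle E\Subset U\Subset O$ with $U$ open. For small $\delta>0$, the set $Y=\{\theta<\delta\}$ satisfies $Y\cap U\subset E$. Within $U$, the set $E'\cup Y$ therefore differs from $E$ only in a compact subset of $U\cap(W_\omega\times\mathbb R)$. So $P(E;U)\le P(E'\cup Y;U)$.

In $S(-\frac\pi2,\frac\pi2)$ the set $Y$ is a half-space, so $P(Y;U)\le P(E'\cap Y;U)$. Adding these inequalities and using
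$$P(E'\cup Y;U)+P(E'\cap Y;U)\le P(E';U)+P(Y;U)$$
gives $P(E;U)\le P(E';U)$. ∎

Let $\lambda_j\to\infty$. By (G1), after passing to a subsequence, $\lambda_j^{-1}E$ converges to a set $V$ that is minimizing in $S(-\frac\pi2,\omega)$, and $\lambda_j^{-1}\Sigma\to\partial V$. We call $V$ a *blow-down*. It contains $S(-\frac\pi2,0)$, and $\partial V$ satisfies (P).

Lemma 4 says that a sheet is followed by a gap of angle at least $\pi$. The next lemma says that no gap is wider than $\pi$.

**Lemma 7.** *Let $0<a<b<\omega$ with $\pi<b-a<2\pi$. Then $\partial V$ meets $\{a\le\theta\le b,\ 0<r\le1,\ |w|\le1\}$.*

*Proof.* Suppose not. Put $\gamma=-\cos\frac{b-a}2\in(0,1)$ and $\delta=\gamma/(2n)$. Consider the compact sets
$$\Gamma_j=\Sigma\cap\{a\le\theta\le b,\ 2\le r\le\lambda_j,\ |w|\le\lambda_j\}.$$
By (G1), for large $j$ we have $r<\delta\lambda_j$ on $\Gamma_j$. Let
$$F_j=r\cos\Big(\theta-\frac{a+b}2\Big)+\frac{\gamma}{n\lambda_j}\big(nr^2-|w|^2\big).$$
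By (P), the maximum of $F_j$ on $\Gamma_j$ is attained where $\theta\in\{a,b\}$, or $|w|=\lambda_j$, or $r=2$. In these three cases we have, respectively,
$$F_j\le-\gamma r+\frac{\gamma r^2}{\lambda_j}\le0,\qquad F_j\le\lambda_j\Big(\delta+\gamma\delta^2-\frac\gamma n\Big)\le0,\qquad F_j\le2+\frac4{\lambda_j}.$$
So $F_j\le3$ on $\Gamma_j$ for large $j$.

Let $p$ be the point of $\Sigma$ above $(r,\theta,y)=(4,\frac{a+b}2,0)$. Then $p\in\Gamma_j$ for large $j$, and $F_j(p)\to4$. This is a contradiction. ∎

**Proposition 8.** *Every blow-down equals $S(-\frac\pi2,\omega)\cap\{\sin\theta<0\}$.*

*Proof.* **Step 1: $V$ has a sheet at $0$.** Since $\partial V$ misses $S(-\frac\pi2,0)$, it suffices to show that it meets $H_0$. Suppose it does not, and use the coordinates $(s,t,w)$ with $b=0$. For small $\epsilon$, the compact set
$$\{1\le s\le2,\ 0\le t\le\epsilon,\ |w|\le L_0\}$$
lies in $S(-\frac\pi2,\omega)$ and misses $\partial V$. So it misses $\lambda_j^{-1}\Sigma$ for large $j$. Define
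$$M_j=\{(s,t,w)\in K_\epsilon:(1+\lambda_js,\ \lambda_jt,\ \lambda_jw)\in\Sigma\}.$$
The map used here sends $K_\epsilon$ into $O$, where $\Sigma$ is closed and disjoint from $H_0$. Hence, for large $j$, the set $M_j$ satisfies all the hypotheses of Lemma 5. Thus $t\ge\eta s$ on $M_j\cap\{|w|\le1\}$, with $\eta$ independent of $j$.

But $\Sigma$ contains a point $(2,\eta/2,w_*)$, because it is a graph over all of $W_\omega$. For large $j$, the point $\lambda_j^{-1}(1,\eta/2,w_*)$ lies in $M_j\cap\{|w|\le1\}$ and violates the inequality.

**Step 2: if $V$ has a sheet at $a\ge0$ and $b=a+\pi<\omega$, then $V$ has a sheet at $b$.** By Lemma 4, $\partial V$ misses $S(a,b)$. Suppose it also misses $H_b$. Use the coordinates $(s,t,w)$ attached to $b$. By compactness of $\{s=1,\ t=0,\ |w|\le L_0\}$, Lemma 5 applies to $\partial V\cap K_\epsilon$ for small $\epsilon$. With $\beta=\arctan\eta$, it follows that $\partial V$ misses
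$$\{a<\theta<b+\beta,\ 0<r\le1,\ |w|\le1\}.$$
This contradicts Lemma 7 for the interval $[a+\beta/3,\ b+2\beta/3]$.

**Step 3.** By induction, $V$ has a sheet at every $k\pi\in[0,\omega)$. By Lemma 4, $\partial V$ has no other points. Finally, $V$ contains $S(-\frac\pi2,0)$, and its characteristic function jumps across each sheet. This determines $V$. ∎

## 4. Proof of Theorem 2 and of necessity in Theorem 1

*Proof of Theorem 2.* Let $K$ be a closed ball in $\{(r,\theta,y):r>0,\ 0<\theta<\omega,\ \sin\theta>0\}$, and let $N>0$. Every sequence tending to infinity has a subsequence $\lambda_j$ defining a blow-down.

By Proposition 8 and (G1), the connected set $K\times[-N,N]$ misses $\lambda_j^{-1}\Sigma$ for large $j$. So it lies entirely inside or entirely outside $\lambda_j^{-1}E$. By $L^1$ convergence it lies outside. Hence $u(\lambda_jx)/\lambda_j<-N$ on $K$. Since the original sequence was arbitrary, the limit is $-\infty$, uniformly on $K$.

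Where $\sin\theta<0$, the same argument puts $K\times[-N,N]$ inside $\lambda_j^{-1}E$, and the limit is $+\infty$. ∎

*Proof of necessity in Theorem 1.* Apply Theorem 2 both to $u$ and to $\mu\,u(r,\omega-\theta,y)$. The two conclusions are compatible only if
$$\mu\sin\theta\,\sin(\omega-\theta)\ge0\qquad\text{for }0<\theta<\omega.\tag{2}$$
If $\omega>\pi$, the sign change of $\sin\theta$ at $\pi$ forces $\sin(\omega-\pi)=0$. So whenever $\omega\ge\pi$ we have $\omega=k\pi$, and then (2) gives $\mu=(-1)^{k+1}$.

If $\omega<\pi$, then (2) gives $\mu=+1$. Extend $E$ across the second face as well, by adding $\{r>1,\ \omega\le\theta<\omega+\frac\pi2\}$. The argument of Lemma 6, applied at that face, shows that the enlarged set is minimizing. Any blow-down $V$ of it is minimizing in $S(-\frac\pi2,\omega+\frac\pi2)$ and contains $S(\omega,\omega+\frac\pi2)$. By Proposition 8, $V$ has a sheet at $0$ and is disjoint from $S(0,\omega)$. Thus $H_\omega\subset\partial V$, contradicting Lemma 4. ∎

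## 5. Existence for $\omega=k\pi$

It suffices to take $n=2$, since a planar solution extends independently of $y$. We use the Weierstrass representation in the following form. If $A,B,C$ are holomorphic on $\mathbb H=\{\operatorname{Im}\zeta>0\}$ and $A'^2+B'^2=C'^2$, then
$$(x_1,x_2,z)=(\operatorname{Im}A,\ \operatorname{Im}B,\ \operatorname{Re}C)\tag{3}$$
is conformal and harmonic. If $\Phi=(x_1,x_2)$ is, or lifts to, a diffeomorphism onto a domain, then $z\circ\Phi^{-1}$ is a solution on that domain.

The surfaces below are classical. For $k\geq2$ they are halves of Bour's surfaces, and $k=2$ gives Enneper's. We must check their domains and boundary values.

**The case $k\ge2$.** Let
$$A=\frac{\zeta^{k+1}}{k+1}-\frac{\zeta^{k-1}}{k-1},\qquad B=\frac{2\zeta^k}{k},\qquad C=\frac{\zeta^{k+1}}{k+1}+\frac{\zeta^{k-1}}{k-1}.$$
Writing $\zeta=\rho e^{i\varphi}$, we have
$$\operatorname{Im}\frac{dA}{dB}=\frac12\Big(\rho+\frac1\rho\Big)\sin\varphi>0 .$$
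So $\Phi$ is a local diffeomorphism on $\mathbb H$.

For $0\le j<k$, the function $B$ maps the sector $Z_j=\{j\pi/k<\varphi<(j+1)\pi/k\}$ conformally onto the half-plane $\{(-1)^j\operatorname{Im}B>0\}$. On a line $\operatorname{Im}B=c\ne0$, the inequality $|\sin k\varphi|\le k\sin\varphi$ gives
$$\frac{\partial x_1}{\partial\operatorname{Re}B}=\operatorname{Im}\frac{dA}{dB}\ge\frac{|c|}4\rho^{1-k}=\frac{|c|}4\Big(\frac{k|B|}2\Big)^{-1+1/k}.$$
The right side is not integrable at either end of the line. Hence $\Phi$ maps $Z_j$ bijectively onto $\{(-1)^jx_2>0\}$.

On the ray $\varphi=j\pi/k$ we have
$$x_2=0,\qquad x_1=(-1)^j\sin\frac{j\pi}k\,\Big(\frac{\rho^{k+1}}{k+1}+\frac{\rho^{k-1}}{k-1}\Big).\tag{4}$$
For $0<j<k$, this ray is mapped bijectively onto the half-axis $\{(-1)^jx_1>0\}$. Therefore $\Phi$ lifts to a diffeomorphism of $\mathbb H$ onto $\{r>0,\ 0<\theta<k\pi\}$, taking $Z_j$ to $\{j\pi<\theta<(j+1)\pi\}$. This defines a solution $u$.

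Suppose that $\Phi(\zeta_m)$ tends to a point with $r>0$ and $\theta=0$. Then $\zeta_m\in Z_0$ for large $m$. Since $x_2>0$ in $Z_0$, and $x_1\le0$ on $\partial Z_0$ by (4), we must have $\rho_m\to\infty$. As $x_2\to0$, it follows that $\sin k\varphi_m\to0$. A subsequence with $\varphi_m\to\pi/k$ would give $x_1\to-\infty$. So $\varphi_m\to0$, and $\operatorname{Re}C(\zeta_m)\to+\infty$. Thus $u=+\infty$ on $\{\theta=0\}$.

The symmetry $\zeta\mapsto-\bar\zeta$ gives $u(r,k\pi-\theta)=(-1)^{k+1}u(r,\theta)$. This yields the required value on the other face.

**The case $k=1$.** Take
$$A=\frac{\zeta^2}2-\log\zeta+\frac{i\pi}2,\qquad B=2\zeta,\qquad C=\frac{\zeta^2}2+\log\zeta .$$
With $\zeta=\xi+i\sigma$,
$$x_1=\xi\sigma+\frac\pi2-\arg\zeta,\qquad x_2=2\sigma,\qquad z=\frac{\xi^2-\sigma^2}2+\log|\zeta| .$$
For fixed $\sigma>0$, we have $\partial_\xi x_1>0$, and $x_1$ ranges over $\mathbb R$. So this is a graph over the upper half-plane. If $x_2\to0$ and $x_1$ tends to a limit of modulus greater than $\pi/2$, then $|\xi\sigma|$ stays away from $0$. Hence $|\xi|\to\infty$ and $z\to+\infty$. Scaling by $2/\pi$ gives the required solution on $W_\pi$.

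This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Use the oblique coordinates $\sigma=x_1-x_2\cot\omega$ and $t=x_2$. The sector becomes $\{\sigma>0,\ t>0\}$. The side $\theta=0$ is $\{t=0\}$, and the side $\theta=\omega$ is $\{\sigma=0\}$. Put $G(t)=g(t/\sin\omega)$, so that the finite data are $-G(t)$. Both parts of the theorem use the same family of barriers.

### The barriers

Fix $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$ and $\int\chi=1/\pi$. Define
$$\phi(\zeta)=\int\chi(b)\log(1+\zeta/b)\,db\qquad(\zeta\in\overline{\mathbb H}),$$
with arguments in $[0,\pi]$. In $\mathbb H$,
$$\phi'(\zeta)=\int\frac{\chi(b)}{b+\zeta}\,db=-\int\chi'(b)\log(b+\zeta)\,db .$$
These formulas give the following properties.

- $\phi'$ extends to a bounded continuous function on $\overline{\mathbb H}$. Also $\phi(0)=0$, $\phi'(0)>0$, and $\operatorname{Im}\phi'<0$ in $\mathbb H$.
- On each horizontal line, $\operatorname{Im}\phi$ decreases from $1$ to $0$. On the real axis it equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$.

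Choose $\epsilon_0\in(0,1]$ so that, for complex $|p|\le\epsilon_0$, the function $\sqrt{(1+p\cot\omega)^2+p^2}$ has a holomorphic branch within $\frac12$ of $1$. Put $m=\epsilon_0/(2\sup|\phi'|)$.

Let $0<T\le\infty$ and $0\le\tau\le\epsilon_0/2$. Let $f:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $\int_0^Tds/f(s)\le m$. Define
$$h(\zeta)=\int_0^T\phi\big(\zeta/f(s)\big)\,ds .$$
Then $h(0)=0$, $|h'|\le\epsilon_0/2$, and $\operatorname{Im}h'<0$ in $\mathbb H$. For $\sigma>0$, the function $\xi\mapsto\operatorname{Im}h(\xi+i\sigma)$ decreases strictly from $T$ to $0$. The two limits follow from monotone and dominated convergence. For real $\xi$,
$$\big|\{s\in[0,T):2f(s)\le-\xi\}\big|\le\operatorname{Im}h(\xi)\le\big|\{s\in[0,T):f(s)<-\xi\}\big| .\tag{5}$$

Apply (3) with
$$B=h-\tau\zeta,\qquad A=\zeta+B\cot\omega,\qquad C=\int_0^\zeta\sqrt{A'^2+B'^2}\,d\zeta .$$
The point $\zeta=\xi+i\sigma$ projects to the point with oblique coordinates $(\sigma,t)$, where
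$$q:=t+\tau\sigma=\operatorname{Im}h(\xi+i\sigma).$$
This projection is a diffeomorphism onto $\{\sigma>0,\ 0<q<T\}$, so it defines a solution $v$ on that domain. Since $|C'-1|\le\frac12$,
$$|v-\xi|\le\tfrac12(|\xi|+\sigma).\tag{6}$$

**Lemma 9.** *The solution $v$ has the following properties.*

1. *$v=+\infty$ on $\{\sigma>0,\ q=0\}$. If $T<\infty$, then $v=-\infty$ on $\{\sigma>0,\ q=T\}$.*
2. *If $q>\sigma$, then $v\le\frac12\big(\sigma-f(q-\sigma)\big)$.*
3. *If $T=\infty$, then $v\ge-3f(q+\sigma)-\frac12\sigma$.*

*Proof.* For $\sigma_0>0$ and every real $N$ we have $0<\operatorname{Im}h(N+i\sigma_0)<T$. By monotonicity in $\xi$, it follows that $\xi\to+\infty$ as $(\sigma,q)\to(\sigma_0,0)$, and $\xi\to-\infty$ as $(\sigma,q)\to(\sigma_0,T)$. Together with (6), this proves part 1.

Since $|h'|\le1$, we have $|q-\operatorname{Im}h(\xi)|\le\sigma$. If $q>\sigma$, the upper bound in (5) gives $-\xi\ge f(q-\sigma)$. If $T=\infty$, the lower bound in (5) gives $-\xi\le2f(q+\sigma)$. Parts 2 and 3 now follow from (6). ∎

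### Proof of (a)

Suppose $u$ exists. We may assume $G\to\infty$, since a bounded $G$ can be replaced by $G(t)+t$. The boundary conditions imply that $u$ is bounded below on the arc $\{r=2\}$. Put $c=2/\sin\omega$, so that $\sigma\le c$ on this arc.

For large $t_0$, take
$$f(s)=2G(t_0+s),\qquad \tau=\tfrac12m\phi'(0),$$
and choose $T<\infty$ with $\int_0^Tds/f=m$. Such a $T$ exists because $\int^\infty dt/G$ diverges. Note that $T\ge2mG(t_0)\to\infty$ as $t_0\to\infty$.

Let $\underline v(\sigma,t)=v(\sigma,t+c)$, so that now $q=t+c+\tau\sigma$. We compare $u$ with $\underline v$ on the bounded set
$$D=\{\sigma>0,\ t>0,\ r>2,\ q<T\}.$$
Each point of $\partial D$ is of one of four types.

- If $\sigma=0$, then $\limsup\underline v\le-G(t_0+t+c)\le-G(t)\le\liminf u$, by Lemma 9(2).
- If $\sigma>0$ and $q=T$, then $\underline v\to-\infty$, while $u$ is locally bounded below.
- If $t=0$ and $q<T$, then $\underline v$ is continuous at the point, while $u\to+\infty$.
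- Otherwise $r=2$, $t>0$, $\sigma>0$ and $\sigma<q<T$. Lemma 9(2) gives $\underline v\le c/2-G(t_0)$, which is at most $u$ for large $t_0$.

By the maximum principle, $u\ge\underline v$ in $D$ for all large $t_0$.

Now let $t_0\to\infty$. Since $f\ge2G(t_0)\to\infty$,
$$h'(\zeta)=\int_0^T\phi'\big(\zeta/f(s)\big)\frac{ds}{f(s)}\longrightarrow m\phi'(0)=2\tau$$
uniformly on bounded sets. Hence $h(\zeta)\to2\tau\zeta$.

Fix a point $P=(\sigma,1)$ with $r>2$ and $\tau\sigma>1+c$. At $P$ we have $q<2\tau\sigma$. Given $N>0$, for large $t_0$ we therefore have $P\in D$ and $\operatorname{Im}h(N+i\sigma)>q$. So the parameter $\xi$ of $P$ exceeds $N$, and (6) gives
$$u(P)\ge\underline v(P)\ge\tfrac12(N-\sigma).$$
Since $N$ is arbitrary, this is a contradiction. ∎

### Proof of (b)

Take $T=\infty$, $\tau=0$ and $f=(G+K_0)/3$, with the constant $K_0$ so large that $\int_0^\infty ds/f\le m$. Then $\overline v=v+K_0$ is a solution on the whole sector. By Lemma 9, it equals $+\infty$ on $\{t=0,\ \sigma>0\}$, it is bounded above near each point of $\{\sigma=0,\ t>0\}$, and
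$$\overline v\ge-G(t+\sigma)-\sigma/2 .\tag{7}$$

We use two results from [JS]:

- On a triangle there is a solution equal to $-\infty$ on one side, with prescribed bounded continuous data on each of the other two open sides.
- If two solutions on a triangle satisfy $\limsup(u_1-u_2)\le0$ at all but finitely many boundary points, then $u_1\le u_2$.

On $\Delta_j=\{\sigma>0,\ t>0,\ \sigma+t<j\}$, let $u_j$ be the solution with values $j$ on $\{t=0\}$, $-G$ on $\{\sigma=0\}$, and $-\infty$ on the third side. The comparison principle gives $u_j\le u_{j+1}\le\overline v$ on $\Delta_j$. By interior estimates, the $u_j$ converge to a solution $u\le\overline v$ on the sector.

Since $u\ge u_j$ for every $j$, we have $u=+\infty$ on $\{t=0\}$ and $\liminf u\ge-G$ on $\{\sigma=0\}$.

For the reverse inequality, fix $P=(0,t_1)$ with $t_1>0$. Take a small half-disc $U$ in the sector, centred at $P$, on which $\overline v$ is bounded above. Choose continuous data on $\partial U$ that equal $-G(t_1)$ at $P$, are at least $-G$ on the diameter, and are at least $\sup_U\overline v$ on the semicircle. Since $U$ is convex, Radó's theorem gives a solution on $U$, continuous on $\overline U$, with these data. It dominates $u_j$ for all large $j$, and hence dominates $u$. So $\limsup_{x\to P}u(x)\le-G(t_1)$. ∎

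**Remark.** Take $G(t)=(2+t)\log^2(2+t)$ in (7). For each $\omega<\pi$ this gives a solution, equal to $+\infty$ on one face, that is bounded below by a constant times $-r\log^2r$ for large $r$. So in Theorem 2 the denominator $\lambda$ cannot be replaced by $\lambda^{1+\delta}$ for any $\delta>0$, in any dimension.
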